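\documentclass[amsmath,amssymb,aps,eqsecnum,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Time-symmetric initial data of brane-localized black holes\\
with arbitrary mass and horizon area in the RS-II model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanahashi and Tanaka studied a family of time-symmetric initial data in the Randall-Sundrum II model and found numerically that a large brane-localized apparent horizon (AH) never had more area than the black string of the same mass. We prove that this bound does not extend to general data, and that no other bound can replace it. In every bulk dimension at least five, every pair of positive numbers occurs as the ADM mass and the AH area of smooth vacuum data with a pure-tension brane. The AH is connected, attached to the brane, outermost and area minimizing. Outside a compact set the bulk slice is exactly hyperbolic. At fixed mass the area can be sent to infinity while the curvature stays bounded and the brane geometry stays as close as desired to a fixed one, which is nearly Schwarzschild for large mass. Hence there is no Penrose inequality for the bulk horizon area, and no static solution maximizes this area at fixed mass. The construction foliates the bulk by minimal hypersurfaces, which reduces the constraints to ordinary differential equations.
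\end{abstract}
\maketitle

\section{Introduction}

In the Randall-Sundrum II (RS-II) model \cite{RS}, our universe is a $\mathbb Z_2$-symmetric brane of positive tension in a five-dimensional bulk with negative cosmological constant. Weak fields on the brane obey four-dimensional gravity at distances larger than the bulk curvature length $k^{-1}$ \cite{RS,GT}. It is natural to ask how much of four-dimensional black hole (BH) physics survives as well.

The simplest black object in the model is the black string (BS) \cite{CHR}, which is singular and unstable \cite{Gregory}. Small static brane-localized BHs were found numerically in Ref.~\cite{KTN}. Large ones were conjectured not to exist \cite{Tanaka,EFK}, but were later constructed numerically by Figueras and Wiseman \cite{FW} and by Abdolrahimi et al.\ \cite{ACPY}. The latter authors found that the entropy has the Schwarzschild value, which is also the BS value, to the order they computed. Simulations of collapse give evidence that the final states form a unique sequence \cite{WC}.

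Time-symmetric initial data give another way to study these objects \cite{SS,TT}. Tanahashi and Tanaka \cite{TT} cut Schwarzschild anti-de Sitter (AdS) space with a brane and obtained a three-parameter family of data with a brane-localized apparent horizon (AH). They compared the AH area $A$ with the area $A_{\rm BS}$ of the BS of the same ADM mass, and found numerically that $A<A_{\rm BS}$ whenever $A\gtrsim k^{-3}$. The comparison was motivated by the expectation that a stable static BH maximizes $A$ at fixed mass. In four-dimensional general relativity this expectation is the Riemannian Penrose inequality \cite{HI,Bray}. For the RS-II model, Fraser and Eardley showed that extrema of the mass at fixed area are static \cite{FE1}. They also found that the mass of a small BH detached from the brane is redshifted exponentially with its distance from the brane \cite{FE2}. These works do not determine how large a connected horizon attached to the brane can be at a given mass.

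We answer this question here. \emph{Every pair of positive numbers is the mass and the AH area of vacuum data with a connected, outermost, brane-localized AH} (Theorem~\ref{T2}). In particular, $A/A_{\rm BS}$ is unbounded at each mass. Large areas are reached with bounded curvature and with an arbitrarily small change of the geometry on the brane (Theorem~\ref{T1}). Both results hold in all bulk dimensions at least five, and the proofs use no numerical input.

We borrow two ideas. The first is to solve the bulk constraint first and then obtain the brane from an ordinary differential equation (ODE), as in Refs.~\cite{Creek,TT}. The second is to deform the horizon slowly along a path of metrics with fixed volume form. This is due to Mantoulidis and Schoen \cite{MS}, and was adapted to negative cosmological constant in Ref.~\cite{CCM}. In those works the horizon is closed and its area cannot be lost. Here the deformed hypersurfaces end on the brane, and excess area can flow out through it at almost no cost in mass.

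Section~\ref{S2} sets up the construction. Section~\ref{S3} proves the two theorems and compares the data with the BS. Section~\ref{S4} explains why the argument stops short of a four-dimensional bulk, and Sec.~\ref{S5} discusses the consequences.

\section{Construction of the initial data}
\label{S2}

Let the bulk spacetime have dimension $d+3$ with $d\ge2$. The original model is $d=2$. We set $k=1$ and impose $O(d+1)$ symmetry. At a moment of time symmetry the momentum constraints are trivial, and the Hamiltonian constraints in the bulk and on the brane are \cite{TT}
\begin{equation}
R=-(d+1)(d+2),\qquad H=d+1 .
\label{constraints}
\end{equation}
Here $R$ is the scalar curvature of the slice, and $H$ is the mean curvature of the brane for the normal pointing out of the bulk. The full slice consists of two copies of the bulk glued along the brane.

We write $s$ for the radius of the symmetry spheres, $\omega_d$ for the area of the unit $d$-sphere, and
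\begin{equation}
c=\sqrt{1+s^2}.
\end{equation}

\subsection{Bulk solution}

Consider a family of metrics on $\mathbb R^{d+1}$,
\begin{equation}
\gamma_\lambda=\frac{ds^2}{U(s;\lambda)}+s^2d\Omega_d^2,
\qquad
v(s;\lambda)=\int_0^s\frac{\sigma^d\,d\sigma}{\sqrt{U(\sigma;\lambda)}},
\label{leaf}
\end{equation}
with $U>0$, and $U=c^2$ near $s=0$. The ball of radius $s$ has volume $\omega_dv$. Given a function $\lambda(x)$, define $s(v,x)$ by inverting $v=v(s;\lambda(x))$, and take the bulk metric to be
\begin{equation}
g=\phi^2dx^2+s^{-2d}dv^2+s^2d\Omega_d^2,\qquad \phi>0 .
\label{metric}
\end{equation}
We call the hypersurfaces of constant $x$ the leaves. Their metric is $\gamma_{\lambda(x)}$. Their volume form $dv\,d\Omega_d$ does not depend on $x$, so \emph{every leaf is minimal}.

Let $n=\phi^{-1}\partial_x|_v$ be the unit normal of the leaves, and let $e=\sqrt U\,\partial_s|_x$ be their radial unit vector. Then
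\begin{equation}
\operatorname{div}n=0,\qquad h\equiv\operatorname{div}e=e\bigl(\ln(s^d\phi)\bigr).
\label{div}
\end{equation}
With a dot denoting $d/dx$, we have
\begin{equation}
n(s)=\sqrt U\,B,\qquad B=-\frac{\dot\lambda\,\partial_\lambda v}{s^d\phi}.
\label{B}
\end{equation}
A leaf has principal curvature $\alpha=\sqrt U B/s$ along the spheres and $-d\,\alpha$ along $e$. The Gauss equation and the variation formula for the mean curvature give
\[
R=R_\gamma-\frac{2\Delta_\gamma\phi}{\phi}-d(d+1)\alpha^2,
\qquad
R_\gamma=\frac{d}{s^d}\,\partial_s\bigl[s^{d-1}(1-U)\bigr].
\]
The bulk constraint is therefore
\begin{equation}
s^{-d}\,e\bigl(s^d\,e\phi\bigr)=Q\phi-\frac P\phi,
\label{lapse}
\end{equation}
where
\begin{equation}
Q=\frac{R_\gamma+(d+1)(d+2)}2,\qquad
P=\frac{d(d+1)}2\,\frac{\dot\lambda^2\,U\,(\partial_\lambda v)^2}{s^{2d+2}} .
\end{equation}
Equation (\ref{lapse}) contains no $x$-derivative of $\phi$. It is an ODE in $s$ on each leaf, with parameters $\lambda$ and $\dot\lambda$.

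Hyperbolic space is the solution $U=c^2$, $\phi=c$. It has $Q=d+1$ and
\[
h=h_0\equiv \frac{d\,c}{s}+\frac sc .
\]
Since $d\ge2$ and $c-s\ge1/(2c)$,
\begin{equation}
h_0-(d+1)=\frac{(c-s)(d\,c-s)}{sc}\ge\frac1{2sc}.
\label{margin}
\end{equation}

\subsection{Brane trajectory}

The brane is a curve in the $(s,x)$ plane. Let $\xi$ be its proper length, and let a prime denote $d/d\xi$. Write its tangent and outward normal as
\[
\cos\theta\;n+\sin\theta\;e,\qquad \nu=-\sin\theta\;n+\cos\theta\;e .
\]
By Eq.~(\ref{div}), $H=\operatorname{div}\nu=h\cos\theta-\theta'$. Our branes will lie entirely in a region where $U=c^2$. There the constraint $H=d+1$ becomes
\begin{equation}
\theta'=h\cos\theta-(d+1),\qquad
s'=c\,(\sin\theta+B\cos\theta),\qquad
x'=\frac{\cos\theta}{\phi}.
\label{brane}
\end{equation}
We start the brane at $x=0$, $s=s_0$, with $\theta=0$.

Define the running mass
\begin{equation}
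\mu=s^dc\cos\theta-s^{d+1}.
\end{equation}
This definition implies
\begin{equation}
c^2\sin^2\theta=1-\frac{2\mu}{s^{d-1}}-\frac{\mu^2}{s^{2d}} .
\label{sin}
\end{equation}
Using $\partial_s(s^dc)=s^dh_0$ and Eq.~(\ref{brane}), we find
\begin{equation}
\mu'=s^dc\,\bigl[(h_0-h)\sin\theta+\Gamma B\bigr]\cos\theta,
\qquad \Gamma\equiv h_0\cos\theta-(d+1).
\label{mu}
\end{equation}
The initial value of $\mu$ is $m(s_0)$, where
\[
m(s)=s^d(c-s).
\]
The function $m$ increases strictly from $0$ to $\infty$, because $dm/ds=s^{d-1}(c-s)(d-s/c)$ and $d\ge2$.

\subsection{Apparent horizon}

In time-symmetric data the AH is the outermost compact minimal hypersurface. Where it meets the brane it must do so orthogonally \cite{TT}. For the metric (\ref{metric}), no search for the AH is needed.

\begin{lemma}\label{L1}
Suppose that the brane satisfies $0<\theta<\pi/2$ for $\xi>0$, and that $x\to\infty$ along it. Let $\mathcal E$ be the region with $x\ge0$ between the axis and the brane, and let $\Sigma$ be the ball $\mathcal E\cap\{x=0\}$.
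\begin{enumerate}
\item[(i)] $\Sigma$ is the only compact connected minimal hypersurface in $\mathcal E$ that is closed or meets the brane orthogonally along its boundary. No weakly outer trapped hypersurface with this boundary behavior enters $x>0$.
\item[(ii)] Every compact hypersurface separating $\Sigma$ from infinity has area at least $|\Sigma|$.
\end{enumerate}
\end{lemma}

\pf
Since $x'>0$, the brane is a graph over $x$. The leaf $\Sigma$ is minimal, and it is orthogonal to the brane because $\theta(0)=0$.

Let $S$ be a hypersurface as in (i), and suppose that the maximum $x_1$ of $x$ on $S$ is positive. At a boundary point with $x>0$, the outward conormal of $S$ is $\nu$, and $\nu(x)=-\sin\theta/\phi<0$. So the maximum is attained at an interior point, where $S$ touches the minimal leaf $x=x_1$ from the inner side. By the strong maximum principle, a component of $S$ coincides with that leaf up to the brane. But this leaf is not orthogonal to the brane, a contradiction. This proves (i).

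For (ii), integrate $\operatorname{div}n=0$ over the region between $\Sigma$ and the given hypersurface. The flux through the brane is $-\int\sin\theta\le0$. Hence the flux through the hypersurface is at least $|\Sigma|$, and so is its area.
\epf

In our data $\lambda$ will be constant near $x=0$. Then $\Sigma$ is totally geodesic, and reflection in it extends the data to a complete vacuum slice with two ends.

\subsection{ADM mass and AH area}

Counting both sides of the brane, the AH area is
\begin{equation}
A=2\omega_d\,v\bigl(s_0;\lambda(0)\bigr).
\label{area}
\end{equation}
The metric on the brane is $d\xi^2+s^2d\Omega_d^2$. We define its mass function and its mass by
\begin{equation}
\mathcal M=\tfrac12s^{d-1}(1-s'^2),\qquad M=\lim_{\xi\to\infty}\mathcal M .
\end{equation}
The ADM mass on the brane is $d\,\omega_dM/(8\pi G)$, where $G$ is the effective Newton constant there. For $d=2$ this is $M/G$, as in Ref.~\cite{TT}.

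If the bulk is hyperbolic space, Eq.~(\ref{mu}) shows that $\mu$ is constant. Then $M=\mu=m(s_0)$, and
\begin{equation}
s'^2=1-\frac{2M}{s^{d-1}}-\frac{M^2}{s^{2d}},\qquad
\mathcal M=M+\frac{M^2}{2s^{d+1}} .
\label{pure}
\end{equation}
We call these the \emph{pure AdS data} of mass $M$. For $d=2$ they belong to the family of Ref.~\cite{TT}. Their AH area is
\[
A_0(M)=2\omega_d\int_0^{m^{-1}(M)}\frac{s^d\,ds}{c},
\]
which increases with $M$ and tends to zero as $M\to0$. In the Poincar\'e coordinate $z=e^x/c$, the brane obeys $(\ln z)'=O(s^{-d})$. It therefore approaches a surface of constant $z$, as the RS-II asymptotics require.

We say that data are \emph{regular, with mass $M$ and area $A$}, if the following conditions hold:
\begin{itemize}
\item They are smooth and satisfy Eq.~(\ref{constraints}).
\item They have a totally geodesic, ball-shaped AH of area $A$ with the properties in Lemma~\ref{L1}.
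\item Outside a compact set, they are isometric to the end of the pure AdS data of mass $M$.
\end{itemize}
The last condition ensures that no energy is hidden near the Poincar\'e horizon.

\section{Properties of the initial data}
\label{S3}

\subsection{Bulk with a long throat}

Fix a smooth nonincreasing function $\chi$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. For $0<\delta\le1$ and $0<r\le\delta/6$, set
\begin{equation}
U=c^2-\lambda w(s),\qquad
w=\Bigl(\frac rs\Bigr)^{d-1}\Bigl[1-\chi\Bigl(\frac s{2r}\Bigr)\Bigr]\chi\Bigl(\frac s\delta\Bigr).
\label{U}
\end{equation}
The function $w$ is nonnegative and supported in $[r,\delta]$. We have $U>0$ for $0\le\lambda<\lambda_*$, where
\[
\lambda_*=\min\frac{c^2}{w}\le2^{d-1}(1+4r^2).
\]
The bound comes from evaluating at $s=2r$. It implies $U\ge1/4$ for $s\ge3r$.

At $\lambda=\lambda_*$, the smooth nonnegative function $U$ has a zero, so $U^{-1/2}$ is not integrable. By monotone convergence,
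\begin{equation}
v(s;\lambda)\ \text{increases strictly to }\infty\ \text{as }\lambda\uparrow\lambda_*,\qquad s\ge\delta .
\label{diverge}
\end{equation}
Geometrically, the leaf develops an arbitrarily long throat with radius of order $r$. We remove the throat slowly by choosing
\begin{equation}
\lambda(x)=\lambda_0\,\chi(\eta x).
\label{path}
\end{equation}
The point of the next lemma is that $\kappa$ does not depend on the length of the throat.

\begin{lemma}\label{L2}
Fix $d$ and $\delta$. For every sufficiently small $r$ there is a number $\kappa=O(r^{d-1})$ with the following property. Given $\bar\lambda<\lambda_*$, let $\eta>0$ be sufficiently small. Then for all $\lambda_0\in[0,\bar\lambda]$, Eq.~(\ref{lapse}) has a positive solution that is smooth in $(s,x,\lambda_0)$ and equals $c$ for $s\le r$ and for $x\ge1/\eta$. For $s\ge\delta$, the ratio $\phi/c$ lies between two positive constants, and
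\begin{equation}
|h-h_0|\le\frac{\kappa}{s^dc^2},\qquad 0\le B\le\frac\kappa{s^dc}.
\label{small}
\end{equation}
The curvature of $g$ is bounded by a constant that depends only on $d$, $\delta$ and $r$.
\end{lemma}

\pf
We integrate Eq.~(\ref{lapse}) outward from the solution $\phi=c$ on $s\le r$. Constants $C$ depend only on $d$ and $\delta$.

For $s\ge\delta$, the quantity $V=\partial_\lambda v$ does not depend on $s$. In this region put $\psi=\phi/c$, $J=s^dc^3\partial_s\psi$ and $y=1/s$. Equation (\ref{lapse}) becomes
\begin{equation}
\partial_y\psi=-\frac{y^{d+1}J}{(1+y^2)^{3/2}},\qquad
\partial_yJ=\frac{d(d+1)}2\,\dot\lambda^2V^2\,\frac{y^{d-1}\sqrt{1+y^2}}{\psi},
\label{outer}
\end{equation}
and $s^dc^2(h-h_0)=J/\psi$. This system is regular at $y=0$. Thus the whole problem is an ODE on the compact interval $r\le s\le\infty$.

\emph{Step 1: the case $\dot\lambda=0$.} The equation is now linear. Call its solution $N$. From Eq.~(\ref{U}),
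\[
Q=d+1+\frac{d\,\lambda}{2s^d}\,\partial_s(s^{d-1}w).
\]
On $[r,2r]$ we have $d+1\le Q\le C/r^2$. Elsewhere $|Q-d-1|\le Cr^{d-1}$. So $Q>0$ for small $r$, and $N$ is positive and increasing.

The function $b=e(N)/N\ge0$ vanishes on the axis and obeys
\[
e(b)=Q-b^2-\frac{d\sqrt U}{s}\,b\le Q-b^2 .
\]
Hence, however long the throat is,
\begin{equation}
0\le b\le(\max Q)^{1/2}\le C/r .
\label{b}
\end{equation}

Let $Y=s^db$, and let $Y_0=s^{d+1}/c$ be its value in hyperbolic space. The equation for $Y$ is $\sqrt U\,\partial_sY=s^dQ-Y^2/s^d$. Therefore $D=Y-Y_0$ satisfies
\begin{equation}
\partial_sD=-\frac{Y+Y_0}{s^d\sqrt U}\,D+\frac{s^d(Q-d-1)}{\sqrt U}
+\Bigl(\frac1{\sqrt U}-\frac1c\Bigr)\Bigl((d+1)s^d-\frac{Y_0^2}{s^d}\Bigr).
\label{D}
\end{equation}
By Eq.~(\ref{b}), $|D(3r)|\le Cr^{d-1}$. The first term in Eq.~(\ref{D}) can only decrease $|D|$. On $[3r,\delta]$ we have $U\ge1/4$ and
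\[
0\le U^{-1/2}-c^{-1}\le C(r/s)^{d-1},
\]
so the other two terms are bounded by $Cr^{d-1}$. It follows that $|D(\delta)|\le Cr^{d-1}$.

At $s=\delta$, the ratio $J/\psi$ equals $Z\equiv c^2D|_{s=\delta}$. Beyond this radius $J$ is constant, and
\[
\psi(s)=\psi(\delta)\Bigl[1+Z\int_\delta^s\frac{d\sigma}{\sigma^d(1+\sigma^2)^{3/2}}\Bigr].
\]
For small $r$ the bracket lies in $[\frac12,\frac32]$, including at $s=\infty$. Hence $|J/\psi|\le2|Z|\le\kappa/2$, with $\kappa=Cr^{d-1}$ independent of $\lambda<\lambda_*$.

\emph{Step 2: small $\dot\lambda$.} For $\lambda\in[0,\bar\lambda]$, the ODE has smooth coefficients on a compact interval, and $N/c$ is positive on it. By smooth dependence on parameters, for small $|\dot\lambda|$ there is a solution with $\phi/c$ positive and smooth in $(1/s,\lambda,\dot\lambda)$, and with $|J/\psi|\le\kappa$ for $s\ge\delta$.

For the path (\ref{path}), $\dot\lambda\le0$ and $\dot\lambda=O(\eta)$. Also $V\ge0$. So for $s\ge\delta$ the quantity $s^dcB=|\dot\lambda|V/\psi$ lies in $[0,\kappa]$ once $\eta$ is small. For $x\ge1/\eta$ we have $\lambda=\dot\lambda=0$, and hence $\phi=c$.

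\emph{Step 3: curvature.} The metric is hyperbolic for $s\le r$, so let $s\ge r$. The metric is a warped product over a two-dimensional base, and $R$ is constant. Its curvature is therefore determined linearly by $(1-|\nabla s|^2)/s^2=(1-U)/s^2-\alpha^2$ and by
\begin{gather*}
\frac{\nabla^2s(n,n)}s=n\alpha+\alpha^2+\frac{\sqrt U}{s}\frac{e\phi}\phi,\qquad
\frac{\nabla^2s(e,e)}s=\frac{\partial_sU}{2s}-d\,\alpha^2,\\
\frac{\nabla^2s(e,n)}s=e\alpha+(d+1)\frac{\sqrt U}s\,\alpha .
\end{gather*}
The terms built from $U$ and $s$ alone are bounded in terms of $d$, $\delta$ and $r$. For small $\eta$ the same holds for $e\phi/\phi$, by Eqs.~(\ref{b}) and (\ref{small}).

Finally, $\alpha$ is $\dot\lambda$ times a function that is smooth in $(1/s,\lambda,\dot\lambda)$ on a compact set. The vector fields $e$ and $n=\phi^{-1}\partial_x|_s+Be$ have bounded coefficients in the coordinates $(1/s,x)$. Hence $\alpha$, $e\alpha$ and $n\alpha$ are uniformly $O(\eta)$. They are at most $1$ in absolute value for small $\eta$.
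\epf

\subsection{Brane in the deformed bulk}

The deformation occupies a range of $x$ of length $1/\eta$, which is very large. We now show that its total effect on the mass is nevertheless small.

\begin{lemma}\label{L3}
Let $C_1=3\pi(d+2)/2$. In the bulk of Lemma~\ref{L2}, suppose that $\kappa\le\delta^{d-1}/4$ and $C_1\kappa<m(\delta)$. Then for every $s_0\ge\delta$ the brane satisfies the hypotheses of Lemma~\ref{L1}, $s$ increases along it, and
\begin{equation}
|\mu-m(s_0)|\le C_1\kappa .
\label{drift}
\end{equation}
\end{lemma}

\pf
By Eqs.~(\ref{margin}) and (\ref{small}), for $s\ge\delta$ we have
\begin{equation}
h-(d+1)\ge\tfrac12\bigl[h_0-(d+1)\bigr]>0 .
\label{hh}
\end{equation}
So $\theta'>0$ at $\theta=0$, while $\theta'<0$ at $\theta=\pi/2$. Thus $\theta$ stays in $(0,\pi/2)$. Since $B\ge0$, we have $s'\ge c\sin\theta>0$, and the brane stays in $s\ge\delta$.

Consider an interval $[0,\xi]$ on which $\mu\ge0$. By Eq.~(\ref{sin}), $c\sin\theta\le1$ there. Hence
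\[
1-\cos\theta\le\sin^2\theta\le\frac{\sin\theta}c\le\frac{s'}{c^2},
\qquad\text{and}\qquad
\int_0^\xi\frac{s'}{c^2}\,d\xi\le\frac\pi2 .
\]
Equation (\ref{hh}) gives
\[
[h_0-(d+1)]\cos\theta\le2\theta'+2(d+1)(1-\cos\theta).
\]
Since $\Gamma=[h_0-(d+1)]\cos\theta-(d+1)(1-\cos\theta)$, it follows that
\[
|\Gamma|\le2\theta'+3(d+1)(1-\cos\theta).
\]
Inserting these bounds and Eq.~(\ref{small}) into Eq.~(\ref{mu}), we obtain
\[
|\mu'|\le\kappa\,\frac{\sin\theta}c+\kappa|\Gamma|
\le\kappa\Bigl[2\theta'+(3d+4)\frac{s'}{c^2}\Bigr].
\]
Integration gives Eq.~(\ref{drift}) on this interval. Because $C_1\kappa<m(s_0)$, $\mu$ cannot reach zero. So the estimate holds along the whole trajectory.

Now $s'\le1+\kappa\delta^{-d}$ and $x'$ is bounded, so the trajectory exists for all $\xi$. Since $\mu>0$, we have $\cos\theta\ge s/c$. Together with $\phi\le\text{const}\cdot c$, this gives $x'\ge\text{const}/(1+\xi)$. Therefore $x\to\infty$.
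\epf

\subsection{Existence of data with a large AH at fixed mass}

\begin{theorem}\label{T1}
Let $d\ge2$ and $\varepsilon>0$. There is a constant $C(d,\varepsilon)$ such that for every $M\ge2\varepsilon$ and every $A\ge A_0(M+\varepsilon)$ there are regular data with mass $M$ and area $A$ satisfying
\begin{equation}
|m(s_0)-M|\le\varepsilon,\qquad
\sup_{\rm brane}\Bigl|\mathcal M-M-\frac{M^2}{2s^{d+1}}\Bigr|\le\varepsilon,\qquad
\sup_{\mathcal E}|{\rm Riem}(g)|\le C(d,\varepsilon).
\label{close}
\end{equation}
\end{theorem}

The first two inequalities say that the horizon radius and the mass function on the brane are close to those of the pure AdS data (\ref{pure}). None of the three bounds depends on $A$ or on $M$.

\medskip
\pf
Set $\delta=\min\{1,m^{-1}(\varepsilon)\}$. Choose $r$, depending only on $d$ and $\varepsilon$, so small that Lemmas~\ref{L2} and \ref{L3} apply. Then $C_1\kappa<m(\delta)\le\varepsilon$. Define $s_\pm\ge\delta$ by $m(s_\pm)=M\pm\varepsilon$.

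For $s_0\in[s_-,s_+]$ we have $2\omega_dv(s_0;0)\le A$. By Eq.~(\ref{diverge}), there is a unique $\lambda_0(s_0)\in[0,\lambda_*)$ for which the area (\ref{area}) equals $A$. It is continuous in $s_0$ and at most $\bar\lambda\equiv\lambda_0(s_-)$. Fix one value of $\eta$ for this $\bar\lambda$, as in Lemma~\ref{L2}.

For $x\ge1/\eta$ the bulk is exactly hyperbolic, so $\mu$ takes a constant value $M(s_0)>0$. In that region the brane is determined by $\mu$ up to a translation in $x$. This part of $\mathcal E$ is thus isometric to the end of the pure AdS data of mass $M(s_0)$, and the rest of $\mathcal E$ is compact.

The brane crosses $x=1/\eta$ transversally at finite $\xi$, so $M(s_0)$ is continuous. By Eq.~(\ref{drift}), $M(s_-)<M<M(s_+)$. Hence $M(s_0)=M$ for some $s_0$. By Lemma~\ref{L1}, the corresponding data are regular.

The first bound in Eq.~(\ref{close}) holds by the choice of $s_0$, and the third by Lemma~\ref{L2}. For the second, Eqs.~(\ref{brane}) and (\ref{small}) give
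\[
0\le s'^2-c^2\sin^2\theta\le\kappa s^{-d}(2+\kappa s^{-d}).
\]
With Eq.~(\ref{sin}), this shows that $\mathcal M=\mu+\mu^2/(2s^{d+1})+O(\kappa)$. Moreover $|\mu-M|\le2C_1\kappa$ and $0<\mu\le s^d$. So the supremum in Eq.~(\ref{close}) is $O(\kappa)$, with a constant depending only on $d$ and $\delta$. It is below $\varepsilon$ if $r$ was chosen small enough at the outset.
\epf

\subsection{Comparison with the black string}

For $d=2$, the BS of mass $M$ has area $A_{\rm BS}=16\pi M^2$ \cite{TT}. For the pure AdS data,
\[
M=s_0^2\bigl(\sqrt{1+s_0^2}-s_0\bigr),\qquad
A_0=4\pi\bigl(s_0\sqrt{1+s_0^2}-\operatorname{arcsinh}s_0\bigr).
\]
Expanding at large $M$ gives
\begin{equation}
A_0=A_{\rm BS}-4\pi(\ln4M-1)+O(M^{-2}).
\end{equation}
The undeformed data thus lie below the BS, in agreement with Ref.~\cite{TT}.

Theorem~\ref{T1} shows that this inequality is special to the family studied there. For each $M>0$ we may take $\varepsilon=M/2$ or smaller, and we obtain
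\begin{equation}
\sup\,\bigl\{A/A_{\rm BS}:\ \text{regular data of mass }M\bigr\}=\infty .
\label{sup}
\end{equation}

This happens even for BHs that look large and ordinary on the brane. Fix $\varepsilon$ and let $M\gg1$. By Eq.~(\ref{close}),
\[
s_0=2M+O(\varepsilon+M^{-1}),\qquad \mathcal M=M+O(\varepsilon+M^{-1})
\]
on the whole brane, as for a Schwarzschild BH. Also $s'=0$ at the horizon and $s'>0$ outside it. So the sphere $s=s_0$ is the outermost minimal symmetry sphere of the brane metric as well. The bulk curvature is bounded by a fixed multiple of $k^2$, and yet $A$ is as large as we wish.

\subsection{Data with arbitrary mass and AH area}

Theorem~\ref{T1} covers all $A>A_0(M)$. We reach the remaining pairs by starting from a smaller mass and adding a gravitational wave far from the horizon.

\begin{theorem}\label{T2}
For every $d\ge2$, $M>0$ and $A>0$ there are regular data with mass $M$ and area $A$.
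\end{theorem}

\pf
Choose $\varepsilon<M/2$ with $A_0(3\varepsilon)\le A$. Theorem~\ref{T1} gives regular data with area $A$ and mass $M_1=2\varepsilon<M$. We modify their bulk in a slab $X\le x\le X+1$ inside the hyperbolic region.

\emph{Step 1: the wave.} Fix a smooth function $u(s)\not\equiv0$ supported in $(1,2)$. In the slab, use the leaves (\ref{leaf}) defined by
\[
v(s;\lambda)=\int_0^s\frac{\sigma^d\,d\sigma}{\sqrt{1+\sigma^2}}+\lambda u(s).
\]
Fix $\lambda_1>0$ so small that $\partial_sv>0$ for $s>0$, and $Q>0$, whenever $|\lambda|\le\lambda_1$. For $s\ge2$ we have $U=c^2$ and $B=P=0$. There the solutions of Eq.~(\ref{lapse}) are spanned by $c$ and the decaying function $cG$, where
\[
G(s)=\int_s^\infty\frac{d\sigma}{\sigma^d(1+\sigma^2)^{3/2}} .
\]
The regular solution $N$ of the linear equation is positive and increasing. We can therefore normalize it so that $N=c(1+q_0G)$ for $s\ge2$, with $q_0(\lambda)$ bounded.

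Put $\phi=Nf$ and $\tau=-\int_s^\infty(\sigma^dN^2\sqrt U)^{-1}d\sigma$. Equation (\ref{lapse}) becomes
\begin{equation}
\partial_\tau^2f=-\dot\lambda^2\,\frac{W}{f},\qquad W=\tfrac12d(d+1)\,\frac{N^2Uu^2}{s^2}.
\end{equation}
Uniformly in $\lambda$, $W$ is supported in an interval $(-T,0)$, and $\int W\,d\tau$ has a positive lower bound. We seek a solution that equals a constant $a$ for $\tau\le-T$ and satisfies $f(0)=1$.

Positive solutions with this initial condition are concave and nonincreasing. The difference of two of them is convex where it is positive, so they are ordered by $a$, and $\partial_af\ge1$. For large $a$ the solution exists up to $\tau=0$ and has $f(0)>1$. As $a$ decreases, the solution cannot degenerate while $f(0)\ge1$, because $f\ge f(0)$. Since $f(0)\le a$, there is exactly one $a$ with $f(0)=1$. By the implicit function theorem it is smooth in $(\lambda,\dot\lambda)$.

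Let $q_1=-\partial_\tau f(0)\ge0$. Then $a\le1+Tq_1$ and $q_1\ge\dot\lambda^2a^{-1}\int W\,d\tau$. Hence $q_1(1+Tq_1)\ge\dot\lambda^2\int W\,d\tau$. For $s\ge2$ we have $f=1+q_1|\tau|$ and $N|\tau|=cG$. With $q=q_0+q_1$, we conclude that
\begin{equation}
\phi=c\,(1+qG)\quad(s\ge2),\qquad q\ge\frac{|\dot\lambda|}{C_2}-C_2 ,
\label{q}
\end{equation}
for a constant $C_2$. When $\lambda=\dot\lambda=0$, this solution is $\phi=c$. So any smooth $\lambda(x)$ supported in $(X,X+1)$, with $|\lambda|\le\lambda_1$, gives a smooth vacuum bulk.

\emph{Step 2: the brane.} For $s\ge2$, Eq.~(\ref{q}) gives $h-h_0=-q/(s^dc\,\phi)$. Equations (\ref{brane}) and (\ref{mu}) reduce to
\begin{equation}
\frac{d\mu}{dx}=q\sin\theta,\qquad \frac{ds}{dx}=c\,\phi\tan\theta .
\label{gain}
\end{equation}
Let $s_1$ be the radius of the brane at $x=X$. Take $X$ so large that $s_1>2$ and $C_2/s_1<\min\{M_1,\frac12\}$. Using Eq.~(\ref{sin}), we may also assume that
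\[
\tfrac12\le c\sin\theta\le1,\qquad\cos\theta\ge\tfrac12
\qquad\text{whenever } s\ge s_1,\ \ 0\le\mu\le M+1 .
\]

While $0\le\mu\le M+1$, the function $\tilde\mu=\mu+C_2(x-X)/s_1$ satisfies
\begin{equation}
\frac{d\tilde\mu}{dx}\ge(q+C_2)\sin\theta\ge\frac{q+C_2}{2c}\ge0 .
\label{mono}
\end{equation}
Thus $\mu$ stays positive and never drops by more than $1/2$ within the slab. Moreover,
\[
\frac{ds}{dx}\le2c\,(1+qG)\le2c+4c^2G\,\frac{d\tilde\mu}{dx},
\]
and $c^2G$ is bounded for $s\ge2$. Gronwall's inequality gives $c\le c_1$, with $c_1$ independent of $\lambda(x)$. If the brane crosses the slab with $\mu\le M+1$, then Eqs.~(\ref{q}) and (\ref{mono}) imply
\begin{equation}
\int|\dot\lambda|\,dx\le2C_2c_1(M+2).
\label{TV}
\end{equation}

\emph{Step 3: adjusting the mass.} Choose a profile $\hat\lambda$ as in Step 1 that oscillates often enough to violate Eq.~(\ref{TV}). Consider $\lambda=t\hat\lambda$ for $t\in[0,1]$. Let $I$ be the set of $t$ for which the brane crosses the slab with $\mu<M+1$ and leaves it with $\mu<M$. This set is open in $[0,1]$, contains $0$, and does not contain $1$.

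Let $t_*$ be the smallest value outside $I$. For $t<t_*$ we have $\mu\le M+\frac12$ and $c\le c_1$ in the slab. By continuity, these bounds hold at $t_*$ too, and the brane leaves with $\mu\le M$. Since $t_*\notin I$, it leaves with $\mu=M$.

Beyond the slab the bulk is hyperbolic, so the end is that of the pure AdS data of mass $M$. We have $0<\theta<\pi/2$ throughout, so Lemma~\ref{L1} applies. The AH and its area are unchanged.
\epf

\section{Four-dimensional case}
\label{S4}

Reference~\cite{TT} also treats a four-dimensional bulk, which is $d=1$ in our notation. There the data were compared with the exact BH of Emparan, Horowitz and Myers \cite{EHM}, and were found to behave much as in five dimensions.

Our proof does not extend to this case, for two reasons. First, the disturbance $\kappa=O(r^{d-1})$ caused by the throat no longer vanishes as the throat becomes thin. Second, the margin (\ref{margin}), which keeps the brane opening outward, falls off as $s^{-4}$ instead of $s^{-2}$. Both failures trace back to the absence of intrinsic curvature on the symmetry circles. We make no claim about the maximal area for $d=1$.

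\section{Discussion}
\label{S5}

We have shown that, in five or more bulk dimensions, the ADM mass on the brane places no restriction on the area of a brane-localized AH. This remains true under the usual hypotheses of the Penrose inequality: the data are vacuum and time symmetric, and the horizon is connected, outermost and area minimizing.

The mechanism can be read off from Eq.~(\ref{gain}). Energy stored on the leaf at $x$ contributes to the mass with the weight $\sin\theta$, which decays like $e^{-x}$ along the pure AdS brane. This is the redshift of the RS-II bulk. A thin throat carries little energy per unit of $x$, whatever its length. Removing a long throat takes a long range of $x$, but the redshift makes the total cost of that range finite.

By Eq.~(\ref{sup}), neither the BS nor the static BHs of Refs.~\cite{KTN,FW,ACPY} can maximize the area among data of the same mass. An excess over $A_{\rm BS}$, the test proposed in Ref.~\cite{TT}, therefore does not by itself signal a static solution. Our results are compatible with the variational principle of Ref.~\cite{FE1}, which concerns extrema. They do not show that the static BHs are unstable under small perturbations, and they do not concern bounds on the cross-section of the horizon on the brane.

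We have not studied the time evolution. If the area theorem applies, data with $A\gg A_{\rm BS}\gg k^{-3}$ cannot simply radiate and settle down to a single BH of the sequence seen in Refs.~\cite{FW,WC}. A plausible alternative is that the throat pinches off and its area is carried into the bulk. Since the data of Theorem~\ref{T1} have bounded curvature and are obtained from ODEs, they are suitable for testing this possibility.

\end{document}
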